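\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathscr{C}}
\newcommand{\PC}{\mathscr{P}\mathscr{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\Su}{\mathrm{S}}
\newcommand{\DGAb}{\mathrm{DGAb}}

\begin{document}

\title{Dual bases and Cauchy complete DG-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small\emph{2020 Mathematics Subject Classification:} 18D20; 18G35}\\
{\small\emph{Key words and phrases:} DG-category; Cauchy module; dual basis; absolute colimit; protosplit chain map.}

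\begin{abstract}
\noindent Nikoli\'c, Street and Tendas characterized the Cauchy complete DG-categories by a short list of absolute colimits. We give an elementary equational proof of their theorem. A Cauchy module has a finite dual basis, and two applications of a single formula turn that basis into a protosplit presentation by representables. The proof also shows that desuspension can be dropped from the list.
\end{abstract}

\tableofcontents

\section{Introduction}

Lawvere \cite{Law} recognized completeness of metric spaces as a case of a condition on enriched categories: every module with a right adjoint should be representable. Street \cite{St} showed that these \emph{Cauchy} modules are the weights for absolute colimits. For each base of enrichment, one would like a short list of colimits whose existence is equivalent to the condition. Over sets, splittings of idempotents are enough. Over abelian groups, one adds finite direct sums.

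For chain complexes the list was found by Nikoli\'c, Street and Tendas \cite[Theorem 7.2]{NST}. Its least familiar item is the cokernel of a chain map $f$ satisfying $ftf=f$ for some $t$ which need not respect the differentials. Their proof uses a dense subcategory of the category of complexes, and two diagonal arguments with reflexive coequalizers, to present an arbitrary module by infinite coproducts of representables. When the module is Cauchy, first the generators and then the relations are cut down to finitely many. Lack and Tendas \cite[Section 6]{LT} later placed protosplit coequalizers in a theory of flat weights and protofiltered diagrams, over a class of bases which includes chain complexes.

The proof given here writes the finite presentation down at once. Unwinding the definition shows that a Cauchy module $M$ is a retract of a representable by maps which may fail to be chain maps. The formula $x^\sharp=d(xq)$ of Proposition~\ref{sharp} repairs such a failure. Applied to the retraction, it gives a chain map $\gamma$ onto $M$ with a section $\sigma$. Applied to $1-\sigma\gamma$, it gives a protosplit chain map with cokernel $M$. No infinite presentation, density, flatness or small projectivity is involved. From enriched category theory we assume only the Yoneda lemma and the pointwise formation of colimits of modules.

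The ingredients have precedents. The dual basis argument is classical for projective modules, and is used for graded categories in \cite[Proposition 6.1]{NST}. That differentials can be ignored in testing whether a module is Cauchy reflects the results of Nikoli\'c and Street on base change \cite{NS}. The same modules, finitely generated projective as graded modules, are studied by Polishchuk and Positselski \cite{PP} using twists and direct summands. Proposition~\ref{sharp} is an explicit form of the adjunction that freely adds a differential, written $\LL\dashv\mathrm{U}$ in \cite{NST}; for modules the left adjoint is the functor $G^+$ of \cite{PS}. Proposition~\ref{coker} is contained in \cite[Proposition 5.1]{NST}, and the equations \eqref{presentation} that we aim for are essentially those reached at the end of the original proof. Our contribution is the direct route to those equations. All the propositions we use are proved below.

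\section{DG-categories and modules}

We follow the terminology of \cite{NST}. Write $\DGAb$ for the monoidal category of chain complexes of abelian groups, with differentials of degree $-1$. A \emph{DG-category} is a category enriched in $\DGAb$. The homogeneous elements of its hom complexes are called \emph{protomorphisms}, and a \emph{chain map} is a protomorphism $f$ of degree $0$ with $d(f)=0$. Composition obeys the Leibniz rule
\[
d(vu)=d(v)\,u+(-1)^{\deg v}\,v\,d(u)\ .
\]

Let $\CC$ be a DG-category, small with respect to some universe. Its \emph{right DG-modules} form the DG-category $\PC=[\CC^{\mathrm{op}},\DGAb]$. We absorb the Koszul sign into the action, so that the actions $MY\otimes\CC(X,Y)\to MX$ are associative chain maps. A protomorphism $M\to M'$ is then a family of homomorphisms $MX\to M'X$, of a common degree, commuting with the actions.

Two standard facts will be used \cite[Sections 2.4 and 3.3]{Kelly}. First, $\PC$ has all small weighted colimits, and they are formed pointwise. Second, evaluation at $1_X$ is an isomorphism of complexes $\PC(\CC(-,X),M)\cong MX$. We therefore \emph{identify $\CC$ with the full sub-DG-category of representables in $\PC$}. An element of $MX$ becomes a protomorphism $X\to M$, and the action becomes composition.

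For a left DG-module $N\colon\CC\to\DGAb$, the complex $M\otimes_\CC N$ is the quotient of $\bigoplus_X MX\otimes NX$ by the relations $xf\otimes y=x\otimes fy$. The right module $M$ is \emph{Cauchy} when there are a left module $N$, a cycle $\eta=\sum_{i=1}^n x_i\otimes y_i$ of degree $0$ in $M\otimes_\CC N$, and a DG-natural family of chain maps $\varepsilon\colon NY\otimes MX\to\CC(X,Y)$, such that
\begin{equation}\label{snake}
\sum_{i=1}^n x_i\,\varepsilon(y_i\otimes u)=u\qquad\text{for all } X\in\CC,\ u\in MX\ .
\end{equation}
This is the definition of \cite[Section 5]{NST}, written with elements. We call $\CC$ \emph{Cauchy complete} when each Cauchy right module is isomorphic, by a chain map, to an object of $\CC$.

\section{Some absolute colimits}

The definitions in this section apply in any DG-category. \emph{Finite direct sums}, including the empty one, are given by chain maps $\mathrm{in}_i$ and $\mathrm{pr}_i$ satisfying the usual biproduct equations.

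A \emph{cokernel} of a chain map $f\colon A\to B$ is a chain map $w\colon B\to K$ with $wf=0$ through which every protomorphism $g$ with $gf=0$ factors uniquely. It is unique up to an invertible chain map. We say $f$ is \emph{protosplit} by $t\colon B\to A$, of degree $0$, when $ftf=f$. We call $K$ a \emph{protosplit quotient} of $B$ when some chain map $B\to K$ has a protomorphism as right inverse.

\begin{proposition}\label{coker}
Let $f\colon A\to B$ be a chain map protosplit by $t$. A chain map $w\colon B\to K$ is a cokernel of $f$ if and only if there is a protomorphism $s\colon K\to B$ of degree $0$ with
\[
wf=0\ ,\qquad ws=1\ ,\qquad ft+sw=1\ .
\]
In particular, such a cokernel in $\CC$ is also a cokernel in $\PC$.
\end{proposition}

\begin{proof}
If $w$ is a cokernel, then $(1-ft)f=0$ gives an $s$ with $sw=1-ft$. Now $wsw=w$, so $ws=1$ by uniqueness. Conversely, given the equations, $gf=0$ implies $g=(gs)w$, and this factorization is unique because $ws=1$.
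\end{proof}

A \emph{tensor} of an object $B$ by a complex $V$ is an object $V\otimes B$ with a chain map $\iota\colon V\to\CC(B,V\otimes B)$ having the following property. Every homogeneous homomorphism $V\to\CC(B,X)$ has the form $v\mapsto g\,\iota(v)$ for a unique protomorphism $g\colon V\otimes B\to X$, of the same degree. Two cases concern us.

Let $\Su^n\ZZ$ be $\ZZ$ placed in degree $n$. Composition with $\iota(1)\colon B\to\Su^n\ZZ\otimes B$ is bijective, so $\iota(1)$ is an invertible protomorphism of degree $n$. The tensors for $n=1$ and $n=-1$ are the \emph{suspension} and \emph{desuspension} of $B$, and $\CC$ is \emph{stable} when all objects have both. By composing, we see that each object of a stable DG-category is the domain of an invertible protomorphism of any prescribed degree.

Let $\LL\ZZ$ be the complex with basis $\ell$ in degree $0$ and $d\ell$ in degree $-1$. When the tensor $\LL B=\LL\ZZ\otimes B$ exists, put $t=t_B=\iota(\ell)\colon B\to\LL B$, so that $\iota(d\ell)=d(t)$. The homomorphism $\ell\mapsto0$, $d\ell\mapsto1_B$ yields a protomorphism $q=q_B\colon\LL B\to B$ of degree $1$ with
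\begin{equation}\label{tq}
qt=0\ ,\qquad q\,d(t)=1_B\ .
\end{equation}
These equations are all we shall need about $\LL B$. If they hold in $\CC$ they hold in $\PC$, so the next result may be applied there.

\begin{proposition}\label{sharp}
In a DG-category, let $t\colon B\to\LL B$ and $q\colon\LL B\to B$, of degrees $0$ and $1$, satisfy \eqref{tq}. For any protomorphism $x\colon B\to M$ of degree $0$,
\[
x^\sharp=d(xq)\colon\LL B\longrightarrow M
\]
is a chain map with $x^\sharp t=x$. If $w$ is a chain map with $wx=0$, then $wx^\sharp=0$.
\end{proposition}

\begin{proof}
Being a boundary of degree $0$, $x^\sharp$ is a chain map. The Leibniz rule gives
\[
0=d(xqt)=d(xq)\,t-xq\,d(t)=x^\sharp t-x\ ,
\]
and also $wx^\sharp=d(wxq)$.
\end{proof}

\section{Cauchy DG-modules}

A \emph{dual basis} for a right module $M$ is a finite family of pairs of protomorphisms $x_i\colon E_i\to M$ and $s_i\colon M\to E_i$, with $E_i\in\CC$ and $\deg s_i=-\deg x_i$, such that
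\[
\sum_i x_is_i=1_M\ .
\]
Nothing is assumed about $d(x_i)$ or $d(s_i)$.

\begin{proposition}\label{basis}
A right DG-module is Cauchy if and only if it has a dual basis.
\end{proposition}

\begin{proof}
Let $M$ be Cauchy, with $\eta=\sum_i x_i\otimes y_i$ for homogeneous $x_i\in ME_i$ and $y_i\in NE_i$ of opposite degrees. By naturality, $s_i=\varepsilon(y_i\otimes-)$ is a protomorphism $M\to E_i$, and \eqref{snake} says that $\sum_i x_is_i=1_M$.

Conversely, given a dual basis, put $NX=\PC(M,X)$, let $\varepsilon$ be composition, and put $\eta=\sum_i x_i\otimes s_i$. Then \eqref{snake} holds, and it remains to see that $\eta$ is a cycle. Composition defines a chain map $\mu\colon M\otimes_\CC N\to\PC(M,M)$. For $x\in MX$ and $y\in NX$, each $yx_i$ lies in $\CC$, so
\[
x\otimes y=\sum_i x\otimes(yx_i)s_i=\sum_i (xy)x_i\otimes s_i\ .
\]
Thus $z=\sum_i\mu(z)x_i\otimes s_i$ for every $z$, and $\mu$ is injective. Since $\mu(d\eta)=d(1_M)=0$, we have $d\eta=0$.
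\end{proof}

\begin{corollary}\label{necessary}
A Cauchy complete DG-category $\CC$ is stable and admits finite direct sums, tensoring by $\LL\ZZ$, and cokernels of protosplit chain maps.
\end{corollary}

\begin{proof}
Form the colimit in $\PC$. It suffices to find a dual basis for it: the colimit is then isomorphic to an object of $\CC$, which has the required universal property because $\CC$ is full in $\PC$.

For a direct sum, take the pairs $(\mathrm{in}_i,\mathrm{pr}_i)$. For a cokernel, take the single pair $(w,s)$ of Proposition~\ref{coker}. Each of $\Su\ZZ$, $\Su^{-1}\ZZ$ and $\LL\ZZ$ is a complex $V$ with a finite homogeneous basis $(v_i)$. For the tensor $V\otimes\CC(-,B)$, take $x_i(g)=v_i\otimes g$ and $s_i(v_j\otimes g)=\delta_{ij}\,g$.
\end{proof}

\begin{theorem}[Nikoli\'c--Street--Tendas]\label{main}
Let $\CC$ be a DG-category.
\begin{enumerate}
\item[\textup{(i)}] If $\CC$ is stable and admits finite direct sums and tensoring by $\LL\ZZ$, then each Cauchy right DG-module over $\CC$ is a protosplit quotient of a representable.
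\item[\textup{(ii)}] $\CC$ is Cauchy complete if and only if it satisfies the hypotheses of \textup{(i)} and admits cokernels of protosplit chain maps.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $M$ be Cauchy, with dual basis $(x_i,s_i)$. By stability there are invertible protomorphisms $j_i\colon E_i\to E_i'$ in $\CC$ with $\deg j_i=\deg x_i$. Replacing $(x_i,s_i)$ by $(x_ij_i^{-1},j_is_i)$, we may assume all degrees are $0$. With $E=\bigoplus_iE_i$, the protomorphisms $x=\sum_i x_i\,\mathrm{pr}_i\colon E\to M$ and $s=\sum_i\mathrm{in}_i\,s_i\colon M\to E$ satisfy $xs=1_M$. Put
\[
B=\LL E\ ,\qquad \gamma=x^\sharp\colon B\to M\ ,\qquad \sigma=t_Es\colon M\to B\ .
\]
By Proposition~\ref{sharp}, $\gamma$ is a chain map and $\gamma\sigma=xs=1_M$.

(ii) ``Only if'' is Corollary~\ref{necessary}. For ``if'', let $M$ be Cauchy and take $B,\gamma,\sigma$ as above. The protomorphism $1-\sigma\gamma\colon B\to B$ lies in $\CC$, and $\gamma(1-\sigma\gamma)=0$. Put
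\[
f=(1-\sigma\gamma)^\sharp\colon\LL B\to B\ ,\qquad t=t_B\colon B\to\LL B\ ,
\]
both of which lie in $\CC$. By Proposition~\ref{sharp}, $f$ is a chain map and
\begin{equation}\label{presentation}
\gamma f=0\ ,\qquad \gamma\sigma=1\ ,\qquad ft+\sigma\gamma=1\ .
\end{equation}
Hence $ftf=f-\sigma\gamma f=f$. So $f$ is protosplit and has a cokernel $w\colon B\to K$ in $\CC$. By Proposition~\ref{coker}, both $w$ and $\gamma$ are cokernels of $f$ in $\PC$. Therefore $M\cong K$.
\end{proof}

\begin{remark}
\emph{Both parts of Theorem~\ref{main} remain true when ``is stable'' is weakened to ``admits suspensions''.} Stability was used only to bring each $x_i$ to degree $0$, and suspension does this when $\deg x_i>0$. When $\deg x_i<0$, take $t$ and $q$ as in \eqref{tq} for $E_i$, and replace $(x_i,s_i)$ by the pair $(x_iq,\,d(t)s_i)$ passing through $\LL E_i$. This leaves $x_is_i$ unchanged and raises $\deg x_i$ by $1$, so it can be repeated until the degree is $0$. In particular, desuspensions exist whenever the other colimits in Theorem~\ref{main}(ii) do.
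\end{remark}

The same argument describes the Cauchy modules when no colimits are assumed in $\CC$; compare \cite[Proposition 7.4]{NST}.

\begin{corollary}
A right DG-module over an arbitrary DG-category $\CC$ is Cauchy if and only if it is a protosplit quotient of a module
\[
B=\LL\ZZ\otimes\bigoplus_{i=1}^n\bigl(\Su^{m_i}\ZZ\otimes\CC(-,E_i)\bigr)
\]
for some objects $E_1,\dots,E_n$ of $\CC$ and integers $m_1,\dots,m_n$.
\end{corollary}

\begin{proof}
For ``only if'', repeat the proof of Theorem~\ref{main}(i), forming the tensors and the direct sum in $\PC$. Conversely, $B$ is a finite direct sum of modules $V\otimes\CC(-,E)$ in which $V$ has a finite homogeneous basis. It therefore has a dual basis $(x_k,s_k)$, as in the proof of Corollary~\ref{necessary}. If $\gamma\colon B\to M$ has right inverse $\sigma$, then $(\gamma x_k,s_k\sigma)$ is a dual basis for $M$.
\end{proof}

\begin{thebibliography}{9}

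\bibitem{Kelly}
G.~M. Kelly, \emph{Basic Concepts of Enriched Category Theory}, London Math. Soc. Lecture Note Series 64, Cambridge University Press, 1982.

\bibitem{LT}
S.~Lack and G.~Tendas, Flat vs.\ filtered colimits in the enriched context, \emph{Adv. Math.} 404 (2022); arXiv:2107.08612.

\bibitem{Law}
F.~W. Lawvere, Metric spaces, generalized logic, and closed categories, \emph{Rend. Sem. Mat. Fis. Milano} 43 (1973), 135--166.

\bibitem{NS}
B.~Nikoli\'c and R.~Street, Comonadic base change for enriched categories, arXiv:1809.02356.

\bibitem{NST}
B.~Nikoli\'c, R.~Street and G.~Tendas, Cauchy completeness for DG-categories, arXiv:2012.10157. Result numbers refer to the arXiv text.

\bibitem{PP}
A.~Polishchuk and L.~Positselski, Hochschild (co)homology of the second kind I, \emph{Trans. Amer. Math. Soc.} 364 (2012), 5311--5368; arXiv:1010.0982.

\bibitem{PS}
L.~Positselski and J.~\v{S}\v{t}ov\'{\i}\v{c}ek, Coderived and contraderived categories of locally presentable abelian DG-categories, arXiv:2210.08237.

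\bibitem{St}
R.~Street, Absolute colimits in enriched categories, \emph{Cahiers Topologie G\'eom. Diff\'erentielle} 24 (1983), 377--379.

\end{thebibliography}

\end{document}
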